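\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gmod}{\mathrm{mod}\text{-}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Translation and Zuckerman functors]
{A short proof of the Koszul duality of translation and Zuckerman functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ryom-Hansen's theorem that translation onto a wall
in category $\cO$ is Koszul dual to the derived Zuckerman functor, for every
semisimple Lie algebra and every wall. Two textbook facts show that the
algebra of a singular block is a subalgebra of a corner $eAe$ of the algebra
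of the principal block, with the same components in degrees $0$ and $1$. The
theorem then follows by putting $1-e=0$ in the formula for the Koszul duality
functor.
\end{abstract}

\maketitle

\section{\bf Introduction.}

\noindent
Beilinson, Ginzburg and Soergel \cite{BGS} proved that a singular block of
category $\cO$ is Koszul dual to a parabolic block, extending Soergel's
selfduality theorem \cite{So} for the principal block. The principal block
maps to the first by a translation functor and to the second by a Zuckerman
functor. Bernstein, Frenkel and Khovanov \cite{BFK} used both functors in
their work on the Temperley--Lieb algebra, and conjectured that Koszul
duality exchanges the two constructions.

\medskip

The duality of the two functors was proved by Ryom-Hansen \cite{RH}. His proof
rebuilds the Koszul duality functor from DG-algebras and then applies
Backelin's description \cite{Ba} of the map that translation induces on
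$\Ext$-algebras. Mazorchuk, Ovsienko and Stroppel \cite[Section 6]{MOS} found
a more elementary proof. It rests on the equivalence between graded modules
over the quadratic dual and linear complexes of projectives. Maksimau
\cite[Section 4]{Ma} put their method in axiomatic form, and Coulembier and
Mazorchuk \cite[Proposition 5.8]{CM} extended the theorem to blocks that are
both singular and parabolic.

\medskip

In this note we deduce the theorem from two lemmas, each proved in a few
lines. Lemma~\ref{dual} says that killing an idempotent in the formula for the
Koszul duality functor of an algebra produces the same formula for a suitable
subalgebra. Lemma~\ref{sub} says that the algebra of a singular block is such
a subalgebra. We quote the results that are needed to state the theorem: the
Koszul gradings, the selfduality of the principal block, the Koszul duality
functor and the graded translation functors. Beyond these we use two textbook
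facts, (C) and (D) below.

\medskip

The plan of comparing a subalgebra with a quotient of the quadratic dual is
that of \cite{MOS} and \cite{Ma}, which are the closest earlier works. That
quadratic duality exchanges subalgebras and quotients is standard, see
\cite{PP}, and so is the principle that Koszul duality exchanges restriction
and extension of scalars. The simplification lies in two places. First, the
functors are compared by an identity between explicit complexes, so that
neither DG-algebras nor the category of linear complexes is needed. Second,
the algebras are compared by a direct argument. The degree one part of
Lemma~\ref{sub} is known: in \cite[Section 2.6]{CM} it is deduced from
parabolic--singular duality. Here we use neither the parabolic--singular
isomorphism nor Backelin's description. The isomorphism comes out of the
proof, already compatible with the functors.

\section{\bf Preliminaries.}

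\noindent
In this section we fix the notation and list the facts about $\cO$ that will
be used. Our general reference is \cite{Hu}.

\medskip

Let $\mathfrak g\supset\mathfrak b\supset\mathfrak h$ be a complex semisimple
Lie algebra with a Borel and a Cartan subalgebra. Let $W$ be the Weyl group,
$w_0$ its longest element and $\rho$ the half sum of the positive roots. Fix
an integral weight $\lambda$ with $\lambda+\rho$ dominant. We write
$W_\lambda$ for its stabilizer under the dot action, $\mathfrak q(\lambda)$
for the standard parabolic subalgebra with Weyl group $W_\lambda$, and
$X_\lambda$ for the set of longest representatives of $W/W_\lambda$. The block
$\cO_\lambda$ has finite global dimension, and its simple objects are the
$L(x\cdot\lambda)$ with $x\in X_\lambda$.

Let $A_\lambda$ be the endomorphism ring of a minimal projective generator of
$\cO_\lambda$, with primitive idempotents $e_x$, $x\in X_\lambda$. We identify
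$\cO_\lambda$ with the category of finite dimensional right
$A_\lambda$-modules. For the principal block $\cO_0$ we call this ring $A$;
numerical subscripts on a ring always denote graded components.

\medskip

The locally $\mathfrak q(\lambda)$-finite modules form a Serre subcategory
$\cO^\lambda$ of $\cO_0$. It contains $L(y\cdot 0)$ if and only if $y$ is
shortest in $W_\lambda y$, that is, if and only if $y=x^{-1}w_0$ with
$x\in X_\lambda$. Hence $\cO^\lambda$ is the module category of
\begin{equation}\label{par}
A^\lambda=A/A(1-\varepsilon)A,\qquad\text{where}\quad
\varepsilon=\sum_{x\in X_\lambda}e_{x^{-1}w_0}.
\end{equation}
The Zuckerman functor $\tau:\cO_0\to\cO^\lambda$, which takes the largest
quotient lying in $\cO^\lambda$, is $-\otimes_AA^\lambda$. We write $L\tau$
for its left derived functor.

\medskip

Our graded algebras $R=\bigoplus_{i\geq0}R_i$ will have
$R_0=\bigoplus_x\C e_x$ for finitely many orthogonal idempotents $e_x$. We
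write $\gmod R$ for the category of finitely generated graded right modules,
and $k_x=e_xR_0$ for the simple modules concentrated in degree $0$. For graded
modules, $\Hom_R$ is the graded space of homomorphisms of all degrees.

\begin{Definition}
The algebra $R$ is Koszul if the module $R_0$ has a graded projective
resolution whose $i$-th term is generated in degree $i$. Its Koszul dual is
$R^!=\Ext^\bullet_R(R_0,R_0)$. In particular $R^!_0=R_0$.
\end{Definition}

The next two results provide the graded setting in which the theorem is
stated.

\begin{itemize}
\item[(A)] (\cite{So}, \cite[Section 1.1]{BGS}.) The algebras $A$ and
$A_\lambda$ have Koszul gradings. There is an isomorphism of graded algebras
$A^!\cong A$ that sends $e_x$ to $e_{x^{-1}w_0}$.

\smallskip

\item[(B)] (\cite{Ba}; see also \cite{St} and \cite[Section 2.2]{CM}.) The
translation functors $T_0^\lambda:\cO_0\to\cO_\lambda$ and
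$T^0_\lambda:\cO_\lambda\to\cO_0$ lift to exact graded functors between
$\gmod A$ and $\gmod A_\lambda$, for which we keep the same symbols. There is
a graded adjunction
$$\Hom_A(T^0_\lambda N,M)\cong\Hom_{A_\lambda}(N,T_0^\lambda M),$$
and $T_0^\lambda k_x$ is $k_x$ for $x\in X_\lambda$ and zero otherwise.
\end{itemize}

\noindent
By \eqref{par}, the grading of $A$ gives a grading of $A^\lambda$ and a graded
lift of $\tau$. The two remaining facts are classical and do not involve
gradings.

\begin{itemize}
\item[(C)] If $P\in\cO_\lambda$ is projective, then
$T_0^\lambda T^0_\lambda P\cong P^{\oplus n}$, where $n=|W_\lambda|$.

\smallskip

\item[(D)] $\Ext^1_{\cO}(L,L)=0$ for every simple $L$ \cite[3.1]{Hu}.
\end{itemize}

\noindent
We recall the reason for (C). If $\Delta$ is a Verma module in $\cO_\lambda$,
then $T^0_\lambda\Delta$ has the character of a sum of $n$ Verma modules, each
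of which $T_0^\lambda$ sends back to $\Delta$ \cite[7.6, 7.12]{Hu}. So
$T_0^\lambda T^0_\lambda$ multiplies all characters by $n$. It also preserves
projectives, and a projective is determined by its character
\cite[3.10, 7.1]{Hu}.

\section{\bf Koszul duality.}

\noindent
In this section we recall the explicit Koszul duality functor of \cite{BGG}
and \cite{BGS}, written for right modules, and see what happens to it when an
idempotent is put equal to zero.

\medskip

Let $R$ be a finite dimensional Koszul algebra of finite global dimension, so
that $R^!$ is finite dimensional too. Choose a basis of each $e_xR_1e_y$. The
letters $a,b$ will run through the resulting basis of $R_1$, and $a^*,b^*$
through the dual basis. Let $F_R$ be the tensor algebra of $R_1^*$ over $R_0$.
This is the path algebra with idempotents $e_x$ and one arrow
$a^*=e_ya^*e_x$ for each basis vector $a=e_xae_y$.

By \cite[Theorem 2.10.1]{BGS}, $R^!$ is the quadratic dual of $R$. In other
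words, it is the quotient of $F_R$ by the relations
\begin{equation}\label{rel}
\sum_{a,b}\varphi(ab)\,b^*a^*=0\qquad\text{for all }\varphi\in R_2^*.
\end{equation}
(The left hand sides form the annihilator of the kernel of the multiplication
$R_1\otimes_{R_0}R_1\to R_2$.)

For a bounded complex $(M,\partial)$ over $\gmod R$, put
\begin{equation}\label{K}
K_R(M)=M\otimes_{R_0}R^!,\qquad
d(m\otimes u)=\partial m\otimes u+(-1)^i\sum_a ma\otimes a^*u .
\end{equation}
Here $m\in M^i$ has internal degree $j$ and $u\in R^!_l$, and $m\otimes u$ is
placed in cohomological degree $i+j$ and internal degree $l-j$. The relations
\eqref{rel} give $d^2=0$. Since $R_0$ is semisimple and $M$ is finite
dimensional, $K_R(M)$ is a bounded complex of finitely generated graded
\emph{projective} $R^!$-modules.

\begin{Thm}[{\cite[Theorems 2.12.5 and 2.12.6]{BGS}}]\label{equiv}
The functor $K_R$ induces an equivalence of triangulated categories
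$\Db(\gmod R)\to\Db(\gmod R^!)$, the Koszul duality functor.
\end{Thm}

Up to sign conventions, this is also the duality functor of \cite{RH}. There
it is obtained by regrading $\Hom_R(K^\bullet,M)$, where
$K^\bullet=(R^!)^*\otimes_{R_0}R$ is the Koszul complex with its natural
action of $R^!$, and $\Hom_R(K^\bullet,M)=M\otimes_{R_0}R^!$.

\begin{Lemma}\label{dual}
Let $e\in R$ be a sum of some of the $e_x$. Let $S\subseteq eRe$ be a graded
subalgebra, again Koszul of finite global dimension, with $S_0=eR_0e$ and
$S_1=eR_1e$. Then
$$S^!=R^!/R^!(1-e)R^!,$$
and for bounded complexes $M$ over $\gmod R$ there is a natural isomorphism of
complexes of graded $S^!$-modules
$$K_R(M)\otimes_{R^!}S^!\cong K_S(Me).$$
\end{Lemma}

\begin{proof}
As basis of $S_1=eR_1e$ we take the basis vectors of $R_1$ that lie in it.
Putting $1-e=0$ kills $a^*$ for all the other basis vectors $a$, and turns
$F_R$ into $F_S$. In \eqref{rel} only the terms with $a,b\in S_1$ survive. The
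linear forms on $S_2$ are exactly the restrictions of those on $R_2$, so the
relations of $R^!$ become the relations of $S^!$. This proves the first claim.

As $1-e$ acts by zero on $S^!$, we have
$$K_R(M)\otimes_{R^!}S^!=M\otimes_{R_0}S^!=Me\otimes_{S_0}S^!,$$
compatibly with both degrees. In \eqref{K} only the terms with $a\in S_1$
survive, and what remains is the differential of $K_S(Me)$.
\end{proof}

\section{\bf Translation and Zuckerman functors.}

\noindent
We now check that translation onto the wall has the form required by
Lemma~\ref{dual}. Put $e=\sum_{x\in X_\lambda}e_x\in A$.

\begin{Lemma}\label{sub}
The algebra $A_\lambda$ can be identified with a graded subalgebra of $eAe$
that agrees with $eAe$ in degrees $0$ and $1$, in such a way that
$T_0^\lambda M\cong Me$ naturally in $M\in\gmod A$.
\end{Lemma}

\begin{proof}
Let $x\in X_\lambda$. By (B), the module $T^0_\lambda(e_xA_\lambda)$ is
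projective with top $k_x$, so we may identify it with $e_xA$. Then
$T^0_\lambda A_\lambda=eA$, and $T^0_\lambda$ gives a homomorphism of graded
algebras
$$f:A_\lambda=\End_{A_\lambda}(A_\lambda)\longrightarrow\End_A(eA)=eAe,
\qquad f(e_x)=e_x.$$
By adjunction, $T_0^\lambda M\cong\Hom_A(eA,M)=Me$, with $A_\lambda$ acting
through $f$. Taking $M=e_xA$ and using (C), we get an isomorphism of ungraded
right $A_\lambda$-modules
\begin{equation}\label{free}
e_xAe\cong T_0^\lambda T^0_\lambda(e_xA_\lambda)\cong(e_xA_\lambda)^{\oplus n}.
\end{equation}
Summing over $x$ gives $eAe\cong A_\lambda^{\oplus n}$. This module is
faithful, so $f$ is injective, and we regard $f$ as an inclusion.

The module $N=(e_xA_\lambda)^{\oplus n}$ is generated by its subspace $Ne_x$.
By \eqref{free} the same is true of $e_xAe$, that is,
$$e_xAe=(e_xAe_x)\,A_\lambda .$$
Now $e_xAe_x$ is $\C e_x$ in degree $0$. It vanishes in degree $1$ by (D),
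since $e_xA_1e_x$ is dual to $\Ext^1_A(k_x,k_x)$. Hence $e_xAe$ and
$e_xA_\lambda$ agree in degrees $0$ and $1$, for every $x\in X_\lambda$.
\end{proof}

So Lemma~\ref{dual} applies with $R=A$ and $S=A_\lambda$. Identify $A^!$ with
$A$ by any isomorphism as in (A). It takes $e$ to $\varepsilon$, so by
\eqref{par} the first part of Lemma~\ref{dual} reads
\begin{equation}\label{parsing}
(A_\lambda)^!=A^!/A^!(1-e)A^!=A/A(1-\varepsilon)A=A^\lambda .
\end{equation}
This is the parabolic--singular isomorphism.

Let $M$ be a bounded complex over $\gmod A$. Since $K_A(M)$ is a bounded
complex of projectives, $L\tau$ can be computed on it term by term. The second
part of Lemma~\ref{dual} and Lemma~\ref{sub} therefore give
\begin{equation}\label{main}
L\tau\,K_A(M)\cong K_A(M)\otimes_AA^\lambda
\cong K_{A_\lambda}(Me)\cong K_{A_\lambda}(T_0^\lambda M).
\end{equation}
These isomorphisms commute with the shift $[1]$. They are natural for maps of
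complexes, hence also for inverses of quasiisomorphisms, and so for all
morphisms in $\Db(\gmod A)$.

Finally, let $D$ and $D_\lambda$ be the inverses of the equivalences $K_A$ and
$K_{A_\lambda}$ of Theorem~\ref{equiv}. Then \eqref{main} says that
$T_0^\lambda\circ D\cong D_\lambda\circ L\tau$. We have proved the main
theorem of \cite{RH}.

\begin{Thm}\label{thm}
The graded translation functor $T_0^\lambda$ and the graded derived Zuckerman
functor $L\tau$ are Koszul dual. That is, the diagram
$$
\begin{CD}
\Db(\gmod A) @<{D}<< \Db(\gmod A)\\
@V{T_0^\lambda}VV @VV{L\tau}V\\
\Db(\gmod A_\lambda) @<{D_\lambda}<< \Db(\gmod A^\lambda)
\end{CD}
$$
whose horizontal arrows are the Koszul duality equivalences, commutes up to an
isomorphism of triangulated functors.
\end{Thm}

Passing to right adjoints in \eqref{main}, we see that the inclusion
$\cO^\lambda\subset\cO_0$ is Koszul dual to the right adjoint of
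$T_0^\lambda$, which is a graded lift of translation out of the wall.

\section{\bf Singular parabolic blocks.}

\noindent
The categories in \cite{BFK} are singular and parabolic at the same time. The
same two lemmas apply to them, and recover the extension of Theorem~\ref{thm}
due to Coulembier and Mazorchuk \cite[Proposition 5.8]{CM}.

\medskip

Let $\mu$ be a second integral weight with $\mu+\rho$ dominant, and put
$\hat\mu=-w_0\mu$. Let $\cO^\mu_\lambda$ be the category of locally
$\mathfrak q(\mu)$-finite modules in $\cO_\lambda$, and let $A^\mu_\lambda$ be
the corresponding graded quotient of $A_\lambda$. It has finite global
dimension. Its simple modules are indexed by the set $X^\mu_\lambda$ of those
$x\in X_\lambda$ that are shortest in $W_\mu x$. In place of (A) we use the
following result of \cite{BGS} and \cite{Ba}, with the labelling of
\cite[Section 2]{CM4}.

\begin{itemize}
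\item[(A$'$)] The algebras $A^\mu$ and $A^\mu_\lambda$ are Koszul. There is an
isomorphism of graded algebras $(A^\mu)^!\cong A_{\hat\mu}$ that sends $e_x$
to $e_{x^{-1}w_0}$.
\end{itemize}

\begin{Corollary}
There is an isomorphism $(A^\mu_\lambda)^!\cong A^\lambda_{\hat\mu}$ under
which the translation functor $\cO^\mu\to\cO^\mu_\lambda$ is Koszul dual to
the left derived functor of the Zuckerman functor
$\cO_{\hat\mu}\to\cO^\lambda_{\hat\mu}$.
\end{Corollary}

\begin{proof}
Both translation functors preserve local $\mathfrak q(\mu)$-finiteness, so
they restrict to exact biadjoint functors between $\cO^\mu$ and
$\cO^\mu_\lambda$. Thus (B) is inherited, and so is (D). The proof of (C) also
carries over, since finite global dimension implies that projectives are
determined by their characters. Lemma~\ref{sub} therefore holds for $A^\mu$
and $A^\mu_\lambda$, with $e=\sum_{x\in X^\mu_\lambda}e_x$.

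The map $x\mapsto x^{-1}w_0$ carries $X^\mu_\lambda$ onto
$X^\lambda_{\hat\mu}$. Hence Lemma~\ref{dual} and (A$'$) identify
$(A^\mu_\lambda)^!$ with the quotient $A^\lambda_{\hat\mu}$ of $A_{\hat\mu}$,
as in \eqref{parsing}. The isomorphism of functors follows as in \eqref{main}.
\end{proof}

\end{document}
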